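\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\K{\mathbb{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title{Group-valued frame functions in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all frame functions on $\C^3$ with values in an arbitrary abelian group: each is the sum of an additive function of the projection and of a term built from the K\"ahler differentials of $\R$. On the quaternionic and octonionic projective planes the second term is absent. As an application, we find all possible sets of dimensions of the quantum isomorphisms between two finite graphs.
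\end{abstract}

\maketitle

\section{Introduction}

A frame function on a finite-dimensional Hilbert space is a function on the unit sphere having the same sum over all orthonormal bases. Equivalently, it is a finitely additive measure on the lattice of subspaces. Gleason's theorem \cite{gl} says that, from dimension three on, every non-negative frame function is a quadratic form. The whole difficulty lies in dimension three.

The definition makes sense for functions with values in any abelian group, and one would like to describe all of them. This amounts to computing the universal group of the lattice of subspaces. The main results around this problem are the following.

\begin{enumerate}
\item Boundedness cannot simply be dropped from Gleason's theorem, since a quadratic form may be composed with a discontinuous additive map, see \cite{ckm,dv}. In infinite dimension, Dorofeev and Sherstnev \cite{ds} showed that completely additive real measures are automatically bounded.
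\item Navara and Pt\'ak \cite{np} proved that $\Z/2$-valued frame functions on $\R^n$ are constant for $n\geq 5$. The case $n=3$ was reached by Vor\'a\v{c}ek and Navara \cite{vn}.
\item Harding, Jager and Smith \cite{hjs} proved that the universal group of an infinite-dimensional Hilbert space is divisible.
\item Measures with values in $\Z/p$ are closely related to operator solutions of linear systems, on which there has been much recent progress \cite{sz,ci,ddz}. In particular Frembs \cite{fr} showed that, for $p$ prime, some inconsistent system over $\Z/p$ has an operator solution of dimension $d$ if and only if $p \mid d$ and $d\geq 3$.
\item Gleason's theorem was extended to positive measures on Jordan algebras, the exceptional one included, by Bunce and Wright \cite{bw}.
\end{enumerate}

These works rely on positivity, on infinite dimension, or on finite coefficients. To our knowledge they leave open the description of all frame functions on $\C^3$, even of the real-valued ones. We give this description here.

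The answer involves a frame function of an unexpected kind. Let $\Omega=\Omega^1_{\R/\Q}$ be the space of K\"ahler differentials of the field $\R$, and let $\T\subset \C$ be the unit circle. For $v\in\C^n$ with coordinates $v_j=x_j+iy_j$, put
$$\eta(v)=\sum_j (x_j\,dy_j-y_j\,dx_j)\in\Omega .$$
Then $\eta(\T)$ is a subgroup of $\Omega$, and $W=\Omega/\eta(\T)$ is a non-zero $\Q$-vector space. We write $H_n(\K)$ for the Hermitian $n\times n$ matrices over $\K$, and $H_n^\Z(\K)$ for the additive group of those with integer trace.

\begin{theorem}\label{main}
Let $A$ be an abelian group and let $f$ be an $A$-valued frame function on $\C^3$. There are unique group homomorphisms $\Lambda : H_3^\Z(\C)\to A$ and $\beta : W\to A$ such that
\begin{equation}\label{standard}
f(v)=\Lambda(vv^*)+\beta(\eta(v))
\end{equation}
for every unit vector $v$. Conversely, every pair $(\Lambda,\beta)$ defines a frame function.
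\end{theorem}

The same description in all higher finite dimensions follows by restriction to subspaces (Corollary \ref{higher}). We also recover the complex case of Gleason's theorem, with positivity used only at the very end, to solve Cauchy's equation. Wright and Weigert \cite{ww} obtained proofs of this kind for measures on effects, but not for the original theorem. The real space $\R^3$ is not covered by our method, see Remark \ref{real}.

The other two projective planes behave differently. For $\K=\mathbb H$ or $\mathbb O$, a frame function is a function on the primitive idempotents of the Jordan algebra $H_3(\K)$ having the same sum over all Jordan frames.

\begin{theorem}\label{cayley}
Let $\K=\mathbb H$ or $\mathbb O$. Every $A$-valued frame function on $H_3(\K)$ extends uniquely to a group homomorphism $H_3^\Z(\K)\to A$.
\end{theorem}

Our last result concerns quantum isomorphisms of graphs \cite{amr}. For finite graphs $X,Y$, let $S(X,Y)$ be the set of integers $m\geq1$ for which there is a quantum isomorphism from $X$ to $Y$ acting on $\C^m$.

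\begin{theorem}\label{graphs}
A set $S$ of positive integers has the form $S(X,Y)$ if and only if it is closed under addition and $2\in S$ implies $1\in S$.
\end{theorem}

As in \cite{gl,ckm}, the proof of Theorem \ref{main} begins by symmetrizing the frame function; we use the diagonal matrices with entries $\pm1$. The new point is Proposition \ref{key}: a frame function which is constant on the hypersurface $|v_3|^2=1/2$ depends only on $|v_3|$. Because of this, averaging over one reflection controls the behaviour under a whole circle group, and the problem reduces to a question about triangles of given perimeter in Euclidean $3$-space. Derivations then appear as in the work of Kurepa \cite{ku} and Gleason \cite{gl2} on the parallelogram law.

Section 2 fixes the notation. Section 3 develops the averaging tools, and Section 4 applies them to a class of functions on $\C^2$. Theorems \ref{main}, \ref{cayley} and \ref{graphs} are proved in Sections 5, 6 and 7 respectively.

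\section{Preliminaries}

Throughout, $A$ is an abelian group, possibly with torsion. Additive maps are never assumed to be continuous.

\subsection{Frame functions}
We write $e_1,\ldots,e_n$ for the canonical basis of $\C^n$.

\begin{definition}
An $A$-valued \textbf{frame function} on $\C^n$ is a map $f$ from the unit sphere to $A$ such that $f(v_1)+\cdots+f(v_n)$ takes the same value, called the \textbf{weight} of $f$, on all orthonormal bases $(v_1,\ldots,v_n)$.
\end{definition}

The restriction of a frame function to a subspace is a frame function. In particular $f(v)$ depends only on the line $\C v$. Composing a frame function with a unitary or antiunitary map gives a frame function.

Let $U_n$ be the abelian group with one generator $[v]$ for each unit vector, subject to the relations that all orthonormal bases have the same sum. Frame functions with values in $A$ are the same as homomorphisms $U_n\to A$. We have $U_n=\Z[e_1]\oplus U_n^0$, where $U_n^0$ is the kernel of $[v]\mapsto 1\in\Z$.

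\subsection{The frame function $\eta$}
Recall that $\Omega$ is the real vector space spanned by symbols $dy$, $y\in\R$, subject to additivity and the Leibniz rule. Every derivation of $\R$ into a real vector space factors through $d$ by a linear map. Extend $d$ to a derivation $\C\to\C\otimes_\R\Omega$ by $di=0$. Then $\eta(v)=\im(v^*dv)$, which is the usual formula for the Berry connection. Hence
\begin{equation}\label{scale}
\eta(zv)=|z|^2\eta(v)+\|v\|^2\eta(z), \qquad z\in\C,\ v\in\C^n.
\end{equation}
Note that $\eta$ vanishes on real numbers. By \eqref{scale}, it restricts to a homomorphism $\T\to\Omega$. The image is divisible, hence is a $\Q$-subspace, and so $W$ is torsion-free. We view homomorphisms on $W$ as homomorphisms on $\Omega$ vanishing on $\eta(\T)$. For $y\in\R$ we put
\begin{equation}\label{ty}
t_y=\frac{1+iy}{\sqrt{1+y^2}}\in\T, \qquad\text{so that}\qquad \eta(t_y)=\frac{dy}{1+y^2}.
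\end{equation}
The pairing $(s,t)\mapsto s\,\eta(t)$ is the one which describes the cokernel of the Dehn invariant in \cite{je}.

\begin{lemma}\label{onto}
For $n\geq2$ there is a surjective homomorphism
$$\psi_n : U_n\longrightarrow H_n^\Z(\C)\oplus W,\qquad [v]\longmapsto (vv^*,\eta(v)).$$
\end{lemma}

\begin{proof}
If $v_1,\ldots,v_n$ are the columns of a unitary matrix $g$, then $\sum v_jv_j^*=1$ and
$$\sum_j\eta(v_j)=\im\tr(g^{-1}dg)=\im\big((\det g)^{-1}d\det g\big)=\eta(\det g)\in\eta(\T).$$
So $\psi_n$ is well defined. Every Hermitian matrix with eigenvalues $r,-r,0,\ldots,0$, where $0\leq r\leq1$, is a difference of two rank one projections. By the spectral theorem, the first component of $\psi_n$ is therefore onto. For $s\in[0,1]$ and $t\in\T$, put $v_t=t\sqrt s\,e_1+\sqrt{1-s}\,e_n$. Then
\begin{equation}\label{four}
\psi_n\big([v_t]+[v_{-t}]-[v_1]-[v_{-1}]\big)=(0,2s\,\eta(t)),
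\end{equation}
and these elements generate $0\oplus W$ by \eqref{ty}.
\end{proof}

A frame function of the form \eqref{standard} will be called \textbf{standard}. By the lemma, every pair $(\Lambda,\beta)$ gives a frame function, which determines the pair. Standard frame functions form a group, stable under permutations of the coordinates.

\begin{remark}
Let $\partial_1,\partial_2$ be derivations of $\R$. The map $\beta(s\,dy)=\partial_1s\,\partial_2y-\partial_2s\,\partial_1y$ is a homomorphism $\Omega\to\R$. It vanishes on $\eta(\T)$, because the real and imaginary parts of $t\in\T$ are algebraically dependent. It is non-zero for the partial derivatives with respect to two elements of a transcendence basis. Thus $W\neq0$, and
$$v\longmapsto\sum_j(\partial_1x_j\,\partial_2y_j-\partial_2x_j\,\partial_1y_j)$$
is then a real frame function which is not an additive function of $vv^*$.
\end{remark}

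\subsection{Additive and quadratic maps}
Let $\lambda$ be an $A$-valued map on a ball centred at $0$ in a Euclidean space, or on $[0,1]\subset\R$. If $\lambda(x+y)=\lambda(x)+\lambda(y)$ whenever all terms are defined, then $\lambda$ extends uniquely to an additive map on the whole space. One puts $\lambda(x)=N\lambda(x/N)$ with $N$ large, and $\lambda(-x)=-\lambda(x)$. We use this without further comment, along with the following form of the Jordan--von Neumann argument.

\begin{lemma}\label{polar}
Let $V$ be a real vector space and let $q:V\to A$ satisfy $q(0)=0$ and the parallelogram law $q(x+y)+q(x-y)=2q(x)+2q(y)$. Then $B(x,y)=q(x+y)-q(x)-q(y)$ is biadditive.
\end{lemma}

\begin{proof}
The parallelogram law for $(x+z,y)$ and for $(x,y)$ gives $B(x+y,z)+B(x-y,z)=2B(x,z)$. Taking $y=x$ shows that the right-hand side is $B(2x,z)$. Since $x+y$ and $x-y$ are arbitrary and $B$ is symmetric, the claim follows.
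\end{proof}

\section{Averaging over reflections}

In this section all frame functions are defined on $\C^3=\C^2\oplus\C$. The \textbf{height} of a unit vector $v$ is $|v_3|^2$. The heights of an orthonormal basis add up to $1$, and all triples of non-negative numbers with sum $1$ occur.

\begin{proposition}\label{key}
If a frame function $f$ is constant on the vectors of height $1/2$, then $f(v)$ depends only on the height of $v$.
\end{proposition}

\begin{proof}
Fix $0<h<1/2$ and put $h'=1/2-h$. If $v\perp v'$ have heights $h$ and $h'$, a unit vector orthogonal to both has height $1/2$. Hence $f(v)+f(v')$ is the same for all such pairs.

Define $\phi(g)=f(\sqrt{1-h}\,ge_1,\sqrt h)$ for $g\in SU(2)$. Every line of height $h$ is of this form, so we must show that $\phi$ is constant. Put
$$\rho=\sqrt{\frac{hh'}{(1-h)(1-h')}}\in(0,1),\qquad \tau=\sqrt{1-\rho^2},\qquad
k_\theta=\begin{pmatrix}\rho&-\tau e^{-i\theta}\\ \tau e^{i\theta}&\rho\end{pmatrix}\in SU(2).$$
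For every $\theta$, the vector $(\sqrt{1-h}\,gk_\theta e_1,\sqrt h)$ is orthogonal to $(-\sqrt{1-h'}\,ge_1,\sqrt{h'})$. So $\phi(gk_\theta)$ does not depend on $\theta$. The subgroup
$$K=\{k\in SU(2)\ |\ \phi(gk)=\phi(g)\text{ for all } g\}$$
therefore contains the curves $\epsilon\mapsto k_\theta^{-1}k_{\theta+\epsilon}$. Their tangent vectors at $\epsilon=0$ are
$$i\tau\begin{pmatrix}\tau&\rho e^{-i\theta}\\ \rho e^{i\theta}&-\tau\end{pmatrix},$$
and these span $\mathfrak{su}(2)$ because $\rho\tau\neq0$. By the inverse function theorem, applied to a product of three such curves, $K$ contains a neighbourhood of $1$. Thus $K=SU(2)$ and $\phi$ is constant.

A vector of height $h\in(1/2,1)$ can be completed to an orthonormal basis by two vectors of height $(1-h)/2$. A vector of height $0$ can be completed by two vectors of height $1/2$. There is only one line of height $1$. This settles the remaining heights.
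\end{proof}

Let $r_j$ be the reflection changing the sign of the $j$-th coordinate. Modulo scalars, $\Gamma=\{1,r_1,r_2,r_3\}$ is a Klein four-group. For a frame function $f$ we put
$$f^+=f+f\circ r_3,\qquad f^\Gamma=\sum_{\gamma\in\Gamma}f\circ\gamma .$$
For each $j$, the function $f^\Gamma$ has the form $f'+f'\circ r_j$ with $f'$ a frame function. Moreover
\begin{equation}\label{klein}
2f=\sum_{j=1}^3(f+f\circ r_j)-f^\Gamma .
\end{equation}

By a \textbf{pairing} we mean a map $D:\R\times\T\to A$ which is a homomorphism in each variable and satisfies $D(1,t)=0$ for all $t$. If $t^N=1$, then $D(s,t)=D(s/N,t^N)=0$.

\begin{proposition}\label{phase}
For every frame function $f$ there is a pairing $D$ such that
$$f^+(x,tc)=f^+(x,c)+D(|c|^2,t),\qquad f^+(tx,c)=f^+(x,c)+D(\|x\|^2,t)$$
for all unit vectors $(x,c)\in\C^2\oplus\C$ and all $t\in\T$.
\end{proposition}

\begin{proof}
If $(x,c)$ has height $1/2$, then $(x,c)$ and $(x,-c)$ form an orthonormal basis of the plane spanned by $(x,0)$ and $e_3$. Hence $f^+(x,c)=f(\sqrt2x,0)+f(e_3)$. It follows that, for fixed $t$, the function $(x,c)\mapsto f^+(x,tc)-f^+(x,c)$ is a frame function of weight $0$ vanishing at height $1/2$. By Proposition \ref{key} it has the form $D(|c|^2,t)$.

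Clearly $D(0,t)=D(1,t)=0$, and $D(h,\cdot)$ is a homomorphism. Comparing bases with heights $(h,h',1-h-h')$ and $(h+h',0,1-h-h')$ shows that $D(\cdot,t)$ is additive on $[0,1]$. So $D$ extends to a pairing. The second formula holds because $(tx,c)$ and $(x,t^{-1}c)$ span the same line and $D(1-\|x\|^2,t^{-1})=D(\|x\|^2,t)$.
\end{proof}

Let $\Delta=\{s\in[0,1]^3\ |\ s_1+s_2+s_3=1\}$, and put $m(v)=(|v_1|^2,|v_2|^2,|v_3|^2)\in\Delta$.

\begin{proposition}\label{torus}
Let $g:\Delta\to A$ be such that $g\circ m$ is a frame function. Then there is an additive map $\lambda$ on the plane $\{\delta\in\R^3\ |\ \sum\delta_j=0\}$ such that $g(p)-g(p')=\lambda(p-p')$ for all $p,p'\in\Delta$.
\end{proposition}

\begin{proof}
If $p,p'\in\Delta$ and the three numbers $(p_jp_j')^{1/2}$ are the sides of a triangle, then there are orthogonal unit vectors $v,v'$ with $m(v)=p$ and $m(v')=p'$. In that case
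$$g(p)+g(p')=w-g\big((1,1,1)-p-p'\big),$$
where $w$ is the weight. Given $s$ in the interior of $\Delta$, choose $s'\in\Delta$ with $s'_j$ proportional to $1/s_j$. The triangle attached to $(s,s')$ is equilateral, so the condition holds for all $(p,p')$ near $(s,s')$. Comparing $(p+\delta,s'-\delta)$ with $(p,s')$ gives
$$g(p+\delta)-g(p)=g(s')-g(s'-\delta)$$
for $p$ near $s$ and $\delta$ small. The left-hand side is thus independent of $p$. Consequently it is additive in $\delta$ near $0$, and extends to an additive map $\lambda_s$. The map $s\mapsto\lambda_s$ is locally constant, so it has a constant value $\lambda$. Fix $s_0\in\Delta$. Then $g(p)-\lambda(p-s_0)$ is locally constant on the interior of $\Delta$, hence equal there to some $a\in A$.

Now $v\mapsto g(m(v))-\lambda(m(v)-s_0)-a$ is a frame function vanishing on the vectors with no zero coordinate. The Fourier basis shows that its weight is $0$. A vector with exactly one zero coordinate can be completed to an orthonormal basis by two vectors with none. A vector $e_j$ can be completed by two vectors with exactly one. Hence this frame function vanishes everywhere.
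\end{proof}

\begin{proposition}\label{radial}
Let $f$ be a frame function and let $u\in\C^2$ be a unit vector. Then
$$s\longmapsto 4f^+(\sqrt s\,u,\sqrt{1-s})-4f^+(e_3)$$
is additive on $[0,1]$.
\end{proposition}

\begin{proof}
After a unitary change of basis in $\C^2$ we may take $u=e_1$. Put $g(s)=f^\Gamma(\sqrt{s_1},\sqrt{s_2},\sqrt{s_3})$ for $s\in\Delta$. Proposition \ref{phase}, applied in each coordinate, gives pairings $D_j$ with
\begin{equation}\label{gamma}
f^\Gamma(t_1\sqrt{s_1},t_2\sqrt{s_2},t_3\sqrt{s_3})=g(s)+\sum_jD_j(s_j,t_j),\qquad t_j\in\T.
\end{equation}
Hence $2g(m(v))=f^\Gamma(v)+f^\Gamma(\bar v)$ is a frame function, and Proposition \ref{torus} applies to $2g$. It remains to note that $2g(s,0,1-s)=4f^+(\sqrt s,0,\sqrt{1-s})$.
\end{proof}

Averaging introduces powers of $2$, which will be removed with the next lemma. It is a consequence of \cite{vn}, but the complex case follows quickly from the above.

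\begin{lemma}\label{modtwo}
Every $\Z/2$-valued frame function $f$ on $\C^3$ is constant.
\end{lemma}

\begin{proof}
All homomorphisms from a real vector space to $\Z/2$ vanish. By \eqref{gamma} and Proposition \ref{torus}, $f^\Gamma$ is therefore constant, equal to $4f(e_1)=0$. Thus $f^+=f^+\circ r_1$. Since the basis of $\C^2$ is arbitrary, $f^+$ is invariant under $1-2uu^*$ for all unit vectors $u\in\C^2$. Each element of $SU(2)$ is a product of two such reflections, so $f^+$ depends only on the height. By Proposition \ref{torus} it is constant, equal to $2f(e_3)=0$. Thus $f=f\circ r_3$. Since $e_3$ can be replaced by any unit vector, $f$ is invariant under all reflections, and these act transitively on lines.
\end{proof}

\section{Application to functions on $\C^2$}

We now isolate the properties of $f^+$ found in Section 3, and find all functions which have them.

\begin{definition}
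A map $F:\C^2\to A$ is \textbf{admissible}, with pairing $D$, if the following conditions hold.
\begin{enumerate}
\item For each $x$, the map $s\mapsto F(\sqrt s\,x)$ is additive on $[0,\infty)$.
\item $F(tx)=F(x)+D(\|x\|^2,t)$ for all $x\in\C^2$ and $t\in\T$.
\item There is a frame function on $\C^3$ whose value at $(x,\sqrt{1-\|x\|^2})$ is $F(x)$ whenever $\|x\|\leq1$.
\end{enumerate}
\end{definition}

Admissible maps form a group. Let $J(x_1,x_2)=(-\bar x_2,\bar x_1)$, an antiunitary map of $\C^2$. If $F$ is admissible with pairing $D$, then so is $F\circ g$ for $g\in U(2)$, while $F\circ J$ is admissible with pairing $-D$. For condition (3), compose the frame function with $(x,c)\mapsto(gx,c)$ or $(x,c)\mapsto(Jx,\bar c)$.

\begin{proposition}\label{untwisted}
If $F$ is admissible with pairing $0$, then $F(x)=L(xx^*)$ for some additive map $L:H_2(\C)\to A$.
\end{proposition}

\begin{proof}
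Let $E$ be the three-dimensional space of traceless matrices in $H_2(\C)$, with the Euclidean norm $|b|^2=2\tr(b^2)$. The map
$$b(x)=xx^*-\tfrac12\|x\|^2 1$$
sends $\C^2$ onto $E$, and its fibres are the $\T$-orbits. It satisfies $|b(x)|=\|x\|^2$ and $b(Jx)=-b(x)$. So $F(x)=\Phi(b(x))$ for a map $\Phi:E\to A$ which is additive on each ray.

Suppose that $b_j=b(x_j)$, $j=1,2,3$, satisfy $\sum b_j=0$ and $\sum|b_j|=2$. Then $\sum x_jx_j^*=1$. The $2\times3$ matrix with columns $x_j$ therefore has orthonormal rows, and can be completed to a unitary matrix. With $w$ the weight of the frame function in condition (3), we obtain
\begin{equation}\label{triangle}
\Phi(b_1)+\Phi(b_2)+\Phi(b_3)=w\qquad\text{whenever } \sum b_j=0 \text{ and } \sum|b_j|=2.
\end{equation}
Put $\Phi_\pm(b)=\Phi(b)\pm\Phi(-b)$.

We first treat $\Phi_+$. If $|b|=1/2$, then \eqref{triangle} for $(2b,-2b,0)$ gives $2\Phi_+(b)=w$. The frame function attached to $2(F+F\circ J)$ is thus constant at height $1/2$. By Proposition \ref{key}, $2\Phi_+(b)$ depends only on $|b|$ when $|b|\leq1$. Since $\Phi_+(b)=N\cdot2\Phi_+(b/2N)$ for all $N\geq 1$, we get $\Phi_+(b)=\lambda(|b|)$ on all of $E$, with $\lambda:\R\to A$ additive.

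Next we show that $\Phi_-$ is additive. It is odd, and additive on each line through $0$. For $P,Q,R\in E$ put
$$\omega(P,Q,R)=\Phi_-(Q-P)+\Phi_-(R-Q)+\Phi_-(P-R).$$
We have to prove that $\omega=0$. This is clear for collinear points. By \eqref{triangle} it holds for triangles of perimeter $2$. Since $\omega(sP,sQ,sR)$ is additive in $s>0$, it holds whenever the perimeter is an even integer.

Let $P,Q,R$ be non-collinear. For any $O\in E$ we have
$$\omega(P,Q,R)=\omega(O,P,Q)+\omega(O,Q,R)+\omega(O,R,P).$$
Off the plane $PQR$, the distances from $O$ to $P,Q,R$ are local coordinates. Hence, as $O$ varies, the triple of perimeters of the three triangles on the right covers an open ball in $\R^3$. For all large $s$, the dilation of this ball by $s$ meets $(2\Z)^3$, and so $\omega(sP,sQ,sR)=0$. Subtracting the values at $s+1$ and $s$ gives $\omega(P,Q,R)=0$.

Finally $\Phi(b)=2\Phi(b/2)=\lambda(|b|/2)+\Phi_-(b/2)$, and both $|b(x)|$ and $b(x)$ are linear functions of $xx^*$.
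\end{proof}

\begin{proposition}\label{derivation}
If $F$ is admissible with pairing $D$, then there is a homomorphism $\beta:W\to A$ such that $D(s,t)=\beta(s\,\eta(t))$ for all $s\in\R$ and $t\in\T$.
\end{proposition}

\begin{proof}
Consider the defect in the parallelogram law,
$$\Pi(x,y)=F(x+y)+F(x-y)-2F(x)-2F(y).$$
It is symmetric, because $F(-x)=F(x)$, and it satisfies
\begin{equation}\label{halve}
\Pi(x,y)=2\,\Pi(x/\sqrt2,y/\sqrt2).
\end{equation}
Functions of the form $L(xx^*)$ have defect zero. Applying Proposition \ref{untwisted} to $F\circ g-F$ and to $F\circ J+F$ gives
$$\Pi(gx,gy)=\Pi(x,y)\quad(g\in U(2)),\qquad \Pi(Jx,Jy)=-\Pi(x,y).$$
If $\langle x,y\rangle$ is real, the pairs $(x,y)$ and $(Jx,Jy)$ have the same Gram matrix, and so differ by an element of $U(2)$. Then $2\Pi(x,y)=0$. By \eqref{halve}, $\Pi$ vanishes on all pairs with real inner product.

In particular
$$F(a,b)+F(a,-b)=2F(a,0)+2F(0,b),\qquad a,b\in\C.$$
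The left-hand side, as a function on $\C^2$, again has defect zero on pairs with real inner product. One such pair is $(a,c),(c,a)$, for any $a,c\in\C$. Computing the defect of the right-hand side on this pair, we find
$$0=2\,\Pi(ae_1,ce_1)+2\,\Pi(ce_2,ae_2)=4\,\Pi(ae_1,ce_1).$$
By \eqref{halve}, $q(a)=F(ae_1)$ satisfies the parallelogram law on $\C$. Let $B$ be the biadditive map of Lemma \ref{polar}. For $s\geq0$ and $y\in\R$, conditions (1) and (2), together with $D(\cdot,\pm i)=0$, give
$$B(\sqrt s,i\sqrt s\,y)=q\big(t_y\sqrt{s(1+y^2)}\big)-q(\sqrt s)-q\big(\sqrt{sy^2}\big)=D\big(s(1+y^2),t_y\big).$$
The last expression is therefore additive in $y$.

Make $M=\Hom_\Z(\R,A)$ a real vector space by $(r\mu)(s)=\mu(rs)$. We have just shown that
$$\partial:\R\to M,\qquad \partial y=(1+y^2)\,D(\cdot,t_y)$$
is additive. We have $\partial1=0$ since $t_1^8=1$. For $y\neq0$ we have $t_yt_{1/y}=\pm i$, whence $\partial(1/y)=-y^{-2}\partial y$. We conclude by the argument of \cite{ku}. Applying $\partial$ to
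$$\frac1{y(y+1)}=\frac1y-\frac1{y+1}$$
gives $\partial(y^2)+\partial y=((y+1)^2-y^2)\partial y$. Thus $\partial(y^2)=2y\,\partial y$, and this also holds for $y=0,-1$. By polarization $\partial$ is a derivation.

Let $\Omega\to M$ be the corresponding linear map, and let $\beta$ be its composition with evaluation at $1\in\R$. By \eqref{ty}, $\beta(s\,\eta(t_y))=D(s,t_y)$. Every $t\in\T$ is some $t_y$ times a fourth root of unity, so $\beta(s\,\eta(t))=D(s,t)$ for all $t$. Taking $s=1$ shows that $\beta$ vanishes on $\eta(\T)$.
\end{proof}

\begin{theorem}\label{admissible}
Every admissible map has the form $F(x)=L(xx^*)+\beta(\eta(x))$, with $L:H_2(\C)\to A$ and $\beta:W\to A$ additive.
\end{theorem}

\begin{proof}
Take $\beta$ as in Proposition \ref{derivation}. By \eqref{scale} and Lemma \ref{onto}, $\beta\circ\eta$ is admissible with the same pairing as $F$. Proposition \ref{untwisted} applies to the difference.
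\end{proof}

\section{Frame functions on $\C^3$}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{onto}, we only need to show that $\psi_3$ is injective.

Let $f$ be a frame function with values in any abelian group. For $\|x\|\leq1$ put
$$F(x)=4f^+(x,\sqrt{1-\|x\|^2})-4f^+(e_3).$$
By Proposition \ref{radial}, the rule $F(x)=NF(x/\sqrt N)$, $N$ large, extends $F$ to a map on $\C^2$ satisfying condition (1). It is admissible by Proposition \ref{phase}. Theorem \ref{admissible} now gives, for every unit vector $v=(x,c)$ with $c\geq0$,
$$4f^+(v)=L(xx^*)+\tr(vv^*)\,4f^+(e_3)+\beta(\eta(v)).$$
Since $xx^*$ is the upper left block of $vv^*$, the function $4f^+$ is standard. Permuting the coordinates, we see that $4(f+f\circ r_j)$ is standard for every $j$ and every $f$. In particular so is $4f^\Gamma$. By \eqref{klein}, $8f$ is standard.

Apply this to the universal frame function $v\mapsto[v]\in U_3$. It shows that multiplication by $8$ on $U_3$ factors through $\psi_3$, and hence kills $\ker\psi_3$. On the other hand $\Hom(U_3^0,\Z/2)=0$ by Lemma \ref{modtwo}, that is, $U_3^0=2U_3^0$. Let $z\in\ker\psi_3$. Taking the trace shows that $z\in U_3^0$, so $z=8z'$ for some $z'$. The target of $\psi_3$ is torsion-free, so $z'\in\ker\psi_3$, and $z=8z'=0$.
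\end{proof}

\begin{corollary}\label{higher}
For every $n\geq3$, the map $\psi_n:U_n\to H_n^\Z(\C)\oplus W$ is an isomorphism.
\end{corollary}

\begin{proof}
We show that every frame function $f$ on $\C^n$ is standard. For a linear isometry $g:\C^k\to\C^n$ we have $\eta(gv)=\eta(v)+\im\tr(g^*dg\,vv^*)$, and the last term is additive in $vv^*$. So, by Theorem \ref{main} and Lemma \ref{onto}, on each subspace $S$ of dimension $2$ or $3$ we can write, in a unique way,
$$f(v)=\Lambda_S(vv^*)+\beta_S(\eta(v)).$$
Here $\Lambda_S$ is additive on the Hermitian matrices of integer trace with range in $S$. By uniqueness these data are compatible with inclusions. Any two planes are joined by a chain of planes in which consecutive ones lie in a common $3$-space. Hence $\beta_S$ does not depend on $S$, and after a subtraction we may assume that it is $0$.

For $x\in\C^n$ put $q(x)=\Lambda_S(xx^*-\|x\|^2e_1e_1^*)$, where $S$ contains $x$ and $e_1$. This does not depend on $S$. Since $x,y,e_1$ always lie in some $S$, the map $q$ satisfies the parallelogram law. The biadditive map of Lemma \ref{polar} is
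$$B(x,y)=\Lambda_S\big(xy^*+yx^*-\tr(xy^*+yx^*)\,e_1e_1^*\big).$$
It satisfies $B(zx,y)=B(x,\bar zy)$ for $z\in\C$. Therefore $B(x,y)=L(xy^*)$, where $L(X)=\sum_{j,k}B(X_{jk}e_j,e_k)$ is additive on $M_n(\C)$. For a unit vector $v$ we get $f(v)-f(e_1)=q(v)=B(v/2,v)=L(vv^*/2)$.
\end{proof}

\begin{corollary}\label{consequences}
Let $f$ be an $A$-valued frame function on $\C^n$, $n\geq3$.
\begin{enumerate}
\item If $A$ has no non-zero divisible subgroup, for instance if $A$ is finitely generated, then $f$ is constant.
\item {\rm (Gleason)} If $A=\R$ and $f$ is bounded, then $f(v)=v^*Tv$ for a Hermitian matrix $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $U_n^0$ is a $\Q$-vector space by Corollary \ref{higher}, which gives (1). For (2), write $f$ in the form \eqref{standard}. By \eqref{four}, the additive map $s\mapsto\beta(2s\,\eta(t))$ is bounded on $[0,1]$. It is thus linear, and it vanishes at $s=1$. Hence $\beta=0$. Every sufficiently small traceless Hermitian matrix is a sum of $n-1$ differences of rank one projections. So $\Lambda$ is bounded near $0$ on the traceless matrices, and is linear there.
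\end{proof}

\begin{remark}\label{real}
Complex scalars are essential in Proposition \ref{key}. In $\R^3$ the circle $\theta\mapsto k_\theta$ is replaced by two points, and the Euclidean space $E$ of Proposition \ref{untwisted} by a plane. We make no claim about the universal group of $\R^3$.
\end{remark}

\section{The quaternionic and octonionic planes}

Let $\K=\mathbb H$ or $\mathbb O$, and view $H_3(\C)$ as a subalgebra of $H_3(\K)$. Let $E_1,E_2,E_3$ be the diagonal matrix units. Write $G$ for the automorphism group of $H_3(\K)$, write $G_3$ for the stabilizer of $E_3$, and let $X_0\in H_2(\K)$ be the upper left block of $X$. We need the following classical facts, see \cite[Chapters III and IV]{fk} and \cite[Chapter 14]{ha}. They come from the actions of $Sp(2)\subset Sp(3)$ and of $\mathrm{Spin}(9)\subset F_4$.

\begin{enumerate}
\item[(a)] Every element is a real linear combination of a Jordan frame, and $G$ is transitive on ordered Jordan frames.
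\item[(b)] The group $G_3$ commutes with $X\mapsto X_0$, and it induces all rotations of the traceless part $V\simeq\R\oplus\K$ of $H_2(\K)$.
\item[(c)] The group $G_3$ is transitive on the primitive idempotents with a given $(3,3)$ entry.
\end{enumerate}

Let $r_j\in G$ change the signs of the off-diagonal entries in row and column $j$. These automorphisms form a Klein four-group together with $1$, so \eqref{klein} still holds. The element $r_3$ is central in $G_3$, and we again write $f^+=f+f\circ r_3$.

\begin{lemma}\label{nobeta}
Let $f$ be a frame function on $H_3(\K)$. Then $f^+(P)$ depends only on $P_0$, and the restriction of $f$ to $H_3(\C)$ has $\beta=0$.
\end{lemma}

\begin{proof}
Fix $s\in[0,1]$. The primitive idempotents $P$ with $P_0=sE_1$ are the matrices
$$P(u)=\begin{pmatrix}s&0&\sqrt{s(1-s)}\,u\\0&0&0\\ \sqrt{s(1-s)}\,\bar u&0&1-s\end{pmatrix},\qquad u\in\K,\ |u|=1.$$
For $u\in\T$, Theorem \ref{main} and \eqref{four} give
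\begin{equation}\label{circle}
f^+(P(u))-f^+(P(1))=\beta(2s\,\eta(u)).
\end{equation}
In particular $f^+(P(i))=f^+(P(1))$.

Let $u,u'\in\K$ be orthogonal unit vectors. By (b), with $E_2$ in place of $E_3$, some $g\in G$ fixes each $E_j$ and sends $P(\pm1),P(\pm i)$ to $P(\pm u),P(\pm u')$. Applying the previous equality to $f\circ g$ gives $f^+(P(u))=f^+(P(u'))$. As $\dim_\R\K\geq3$, any two unit vectors are orthogonal to a third one. Hence $f^+(P(u))$ does not depend on $u$, and \eqref{circle} forces $\beta=0$. By (b) and (c), the first assertion follows on applying this to $f\circ g$ for $g\in G_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cayley}]
Let $f$ be a frame function. By (b) and (c), the blocks $P_0$ are exactly the matrices $sQ$, with $s\in[0,1]$ and $Q$ a primitive idempotent of $H_2(\K)$. By Lemma \ref{nobeta} we may put $F(P_0)=f^+(P)-2f(E_3)$.

For $g\in G_3$ let $\mathcal B_g=gH_2(\C)$. By (b), these are the spaces $\R1\oplus V'$ with $V'\subset V$ of dimension $3$. By Theorem \ref{main} and Lemma \ref{nobeta}, there is an additive $\Lambda$ with $f(gP)=\Lambda(P)$ for all primitive idempotents $P\in H_3(\C)$. For such $P$,
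$$F(gP_0)=\Lambda(P+r_3P-2E_3)=2\Lambda\big(P_0-\tr(P_0)E_3\big).$$
So there is an additive map $L_g:\mathcal B_g\to A$ which agrees with $F$ on all $sQ\in\mathcal B_g$.

If $X\in\mathcal B_g$ is not scalar, then $\R1+\R X$ is spanned by two primitive idempotents, and $L_g$ is determined there by $F$. Thus $L_g$ and $L_{g'}$ agree on $\mathcal B_g\cap\mathcal B_{g'}$ whenever this space contains a non-scalar element. Any two of the spaces $\mathcal B_g$ meet a third one in this way, so all the $L_g$ also agree on scalars. They glue to a map $L:H_2(\K)\to A$, which is additive because any two elements lie in a common $\mathcal B_g$.

Hence $f^+(P)=L(P_0)+\tr(P)\,2f(E_3)$ extends additively to $H_3^\Z(\K)$. This applies to every $f$, and to $r_1,r_2$ as well as $r_3$. By \eqref{klein}, $2f$ extends additively.

Let $U=\Z\oplus U^0$ be the universal group of frame functions on $H_3(\K)$, and let $\psi:U\to H_3^\Z(\K)$ send $[P]$ to $P$. It is onto by (a) and Lemma \ref{onto}, and we have just shown that $2$ kills its kernel. By (a) and (c), any two primitive idempotents lie in $gH_3(\C)$ for some $g\in G$. So Lemma \ref{modtwo} gives $U^0=2U^0$. As in the proof of Theorem \ref{main}, it follows that $\psi$ is injective.
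\end{proof}

\section{Application to quantum isomorphisms of graphs}

Let $X,Y$ be finite simple graphs with adjacency matrices $A_X,A_Y$. A \textbf{quantum isomorphism} of dimension $m$ is a matrix $u=(u_{xy})_{x\in X,y\in Y}$ of orthogonal projections on $\C^m$, whose rows and columns sum to $1$, such that $A_Xu=uA_Y$ \cite{amr}. This relation implies that $u_{xy}u_{x'y'}=0$ if exactly one of $xx'$ and $yy'$ is an edge. For graphs with coloured vertices we also require $u_{xy}=0$ when $x$ and $y$ have different colours.

Colours can be removed without changing $S(X,Y)$. Number them $1,2,\ldots$, take $N\geq2$ larger than all degrees, and attach $cN$ leaves to each vertex of colour $c$. A quantum isomorphism satisfies $\deg x=\sum_y\deg(y)u_{xy}$, so $u_{xy}=0$ when the degrees differ. Hence a quantum isomorphism of the new graphs restricts to one of the coloured graphs. Conversely, one extends $u$ to the leaves by $u_{(x,i),(y,j)}=\delta_{ij}u_{xy}$.

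The next construction is a variant of the passage from linear systems to graphs in \cite{amr}. The underlying linear systems are of the kind studied in \cite{fr}.

\begin{lemma}\label{multiples}
For each $d\geq3$ there are coloured graphs $X,Y$ with $S(X,Y)=\{d,2d,3d,\ldots\}$.
\end{lemma}

\begin{proof}
By Corollary \ref{consequences}, every $\Z/d$-valued frame function on $\C^d$ has weight $0$. Call a set of $d$ rank one projections with sum $1$ a frame. By compactness, there is a finite non-empty family $\mathcal F$ of frames, with union $\mathcal P$, with the following property: if $f:\mathcal P\to\Z/d$ has the same sum on all $B\in\mathcal F$, then this sum is $0$.

For $c\in\Z/d$ define a graph $Z_c$ as follows. For each $P\in\mathcal P$ it has vertices $(P,a)$, $a\in\Z/d$, of colour $P$. For each $B\in\mathcal F$ it has vertices $(B,\alpha)$ of colour $B$, where $\alpha:B\to\Z/d$ has sum $c$. The edges join $(B,\alpha)$ to $(P,\alpha(P))$ for $P\in B$. Take $X=Z_0$ and $Y=Z_1$.

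Let $\delta_P$ be the indicator function of $P$. Put
$$u_{(P,a),(P,a+1)}=P,\qquad u_{(P,a),(P,a)}=1-P,\qquad u_{(B,\alpha),(B,\alpha+\delta_P)}=P\quad(P\in B),$$
with all other entries $0$. The rows and columns sum to $1$. For $P\in B$, the entry of $A_Xu$ at $((B,\alpha),(P,b))$ is $P$, $1-P$ or $0$, according as $b-\alpha(P)$ is $1$, $0$ or neither, and the same holds for $uA_Y$. The entries at $((P,a),(B,\alpha))$ are compared in the same way, and the others vanish. Thus $d$, and by direct sums all its multiples, lie in $S(X,Y)$.

Conversely let $u$ have dimension $m$. For $P\in B$, the relation $A_Xu=uA_Y$ gives
$$u_{(P,0),(P,b)}=\sum_{\alpha:\ \alpha(P)=b}u_{(B,0),(B,\alpha)},$$
a sum of mutually orthogonal projections. Put $f(P)=\sum_b\rk(u_{(P,0),(P,b)})\,b\in\Z/d$. Then for every $B\in\mathcal F$,
$$\sum_{P\in B}f(P)=\sum_\alpha\rk(u_{(B,0),(B,\alpha)})\sum_{P\in B}\alpha(P)=m \pmod d .$$
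Hence $d$ divides $m$.
\end{proof}

To combine such examples we adapt the usual OR-construction for graph isomorphism, see \cite{kst}.

\begin{lemma}\label{or}
Given coloured graphs $X_1,Y_1,X_2,Y_2$, there are coloured graphs $X,Y$ such that $S(X,Y)$ is the additive semigroup generated by $S(X_1,Y_1)\cup S(X_2,Y_2)$.
\end{lemma}

\begin{proof}
We may assume that the two pairs use disjoint sets of colours. Let $Z*Z'$ be the disjoint union of $Z$ and $Z'$, together with an apex joined to all their vertices. All apexes receive the same new colour. Put
$$X=(X_1*X_2)\sqcup(Y_1*Y_2),\qquad Y=(X_1*Y_2)\sqcup(Y_1*X_2).$$
The transpose of a quantum isomorphism from $X_2$ to $Y_2$ is one from $Y_2$ to $X_2$. Together with the identities of $X_1$ and $Y_1$, the two give a quantum isomorphism from $X$ to $Y$ of the same dimension. The same works for $X_1,Y_1$, after exchanging the components of $Y$. So $S(X,Y)$ contains the stated semigroup.

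Conversely let $u$ be a quantum isomorphism from $X$ to $Y$. Let $o_1,o_2$ and $o_1',o_2'$ be the apexes, and put $p=u_{o_1o_1'}$. Then $u_{o_2o_2'}=p$, and the other two apex entries are $1-p$. If $x\neq o_i$ lies in the component of $o_i$, the entry of $A_Xu=uA_Y$ at $(x,o_j')$ reads
$$u_{o_io_j'}=\sum_{y\sim o_j'}u_{xy}.$$
So every entry of $u$ is dominated by $p$ or by $1-p$. On the range of $p$, if it is non-zero, $u$ matches $X_1*X_2$ with $X_1*Y_2$, and so gives a quantum isomorphism from $X_2$ to $Y_2$. On the range of $1-p$ it likewise gives one from $X_1$ to $Y_1$. The dimension of $u$ is the sum of the two ranks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Direct sums show that $S(X,Y)$ is closed under addition. Suppose that $u$ has dimension $2$. We use the familiar hidden-variable assignment for a qubit. Choose a unit vector $\xi\in\C^2$ with $\xi^*u_{xy}\xi\neq1/2$ for all $x,y$. Each row and each column of $u$ has at most two non-zero entries, so exactly one of its entries satisfies $\xi^*u_{xy}\xi>1/2$. These entries define a bijection $X\to Y$. No two of them are orthogonal, so the bijection is an isomorphism, and $1\in S(X,Y)$.

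Conversely let $S$ satisfy the two conditions. If $S$ is empty, take the two graphs on two vertices. If $1\in S$, take $X=Y$. Otherwise all elements of $S$ are at least $3$. An additive semigroup of positive integers is finitely generated, so Lemmas \ref{multiples} and \ref{or} produce coloured graphs with $S(X,Y)=S$. Removing the colours completes the proof.
\end{proof}

\end{document}
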